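\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}
{\noindent{\it Proof.}}{\hfill $\Box$\par\vspace{2.5mm}}
\numberwithin{equation}{section}

\title{\bf\Large Explicit linear differential equations\\ with a solution deficient at zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gundersen, Heittokangas and Wen proved that an equation $f''+A(z)f'+B(z)f=0$, with entire coefficients whose orders satisfy $\rho(f)\geq\rho(A)\geq\rho(B)$, can have a solution $f$ of any order in $(1/2,\infty)$ for which $0$ is a Nevanlinna deficient value. They also proved an analogue for Valiron deficiency and logarithmic orders in $(2,\infty)$. Short proofs of both theorems are given. In both cases the coefficients come from the same explicit Lagrange series, whose convergence follows from a termwise comparison with the sine product. The argument also covers logarithmic order~$2$, which those authors left open.
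\end{abstract}


\section{Introduction}\label{intro}

Consider the linear differential equation
\begin{equation}\label{lde}
f''+A(z)f'+B(z)f=0,
\end{equation}
in which $A(z)$ and $B(z)\not\equiv0$ are entire. We are concerned with solutions that have few zeros in comparison with their growth. In the notation of \cite{Hayman}, the shortage of zeros of an entire function $f$ is measured by the Nevanlinna and Valiron deficiencies
$$
\delta_N(0,f)=\liminf_{r\to\infty}\frac{m(r,1/f)}{T(r,f)},\qquad
\delta_V(0,f)=1-\liminf_{r\to\infty}\frac{N(r,1/f)}{T(r,f)},
$$
and its growth by the order and the logarithmic order
$$
\rho(f)=\limsup_{r\to\infty}\frac{\log T(r,f)}{\log r},\qquad
\rho_{\log}(f)=\limsup_{r\to\infty}\frac{\log T(r,f)}{\log\log r}.
$$

The inequality $\delta_N(0,f)>0$ forces $\rho(f)>1/2$, see \cite[p.~207]{GO}. Gundersen, Heittokangas and Wen \cite[Theorem~1]{GHW} showed that every finite order above $1/2$ occurs among solutions of \eqref{lde} deficient at $0$, even when the orders of the coefficients may not exceed that of the solution.

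\begin{theorem}\label{main1}
Let $1/2<\rho<\infty$. Then there are entire functions $f$, $A$ and $B\not\equiv0$ satisfying \eqref{lde} such that
$$
\delta_N(0,f)>0\quad\text{and}\quad \rho=\rho(f)\geq\rho(A)\geq\rho(B).
$$
\end{theorem}

For Valiron deficiency the threshold is much lower. By a theorem of Valiron (see \cite{AC}), we have $\delta_V(0,f)=0$ if $T(r,f)=O(\log^2r)$, and in particular if $\rho_{\log}(f)<2$. Hence no smaller $\rho$ can be allowed in the next result.

\begin{theorem}\label{main2}
Let $2\leq\rho<\infty$. Then there are entire functions $f$, $A$ and $B\not\equiv0$ satisfying \eqref{lde}, with $A$ transcendental, such that
$$
\delta_V(0,f)=1\quad\text{and}\quad \rho=\rho_{\log}(f)\geq\rho_{\log}(A)\geq\rho_{\log}(B).
$$
\end{theorem}

For $\rho>2$ this is \cite[Theorem~2]{GHW}. The case $\rho=2$ is left unsettled there.

The purpose of this paper is to give short proofs of both theorems. They rest on one observation: if $g(z)=\prod(1+z/a_n)$, where $a_n/n$ is positive and nondecreasing, then the derivative of $g(z)g(-z)$ has modulus at least $1/a_k$ at the zero $-a_k$. With $g(-z)^2$ as a convergence factor, the coefficients of an equation for $g$, or for $g(z^p)$, can then be written down, and their growth can be read off from the formula. The substitution of $z^p$ for $z$ lets us reach all the required orders starting from products of genus zero.

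Earlier work is discussed in Section~\ref{earlier}, which is not needed for the proofs. We construct the coefficients in Section~\ref{prep}, and choose the numbers $a_n$ for Theorems~\ref{main1} and~\ref{main2} in Sections~\ref{proof1} and~\ref{proof2}, respectively.


\section{Gol'dberg's theorem and the growth of the coefficients}\label{earlier}

For second order equations, Gol'dberg's result reads as follows.

\medskip
\noindent
\textbf{Gol'dberg's theorem.} (\cite[Problem~16.2]{problembook})
\emph{Every entire function without multiple zeros solves an equation $f''+A(z)f'+B(z)f=0$ with entire coefficients.}

\medskip
Indeed, it is enough that $A$ take the value $-f''(z_k)/f'(z_k)$ at each zero $z_k$ of $f$. We use this reduction as well. The difficulty is to bound the growth of $A$ when the numbers $f'(z_k)$ are small.

In \cite{GHW}, the solution in Theorem~\ref{main1} is the Lindel\"of function of order $\rho$ and genus $\lfloor\rho\rfloor$. The solution in Theorem~\ref{main2} is obtained by spreading the multiple zeros of a product of Anderson and Clunie \cite[Theorem~2]{AC} over circular arcs. Each of the two functions requires its own estimates for the separation of the zeros, and its own interpolation lemma, based on the Mittag-Leffler series with variable exponents from \cite{HL}. Lemmas~\ref{sine} and~\ref{coeff} below replace all of these steps. The ordinary Lagrange series is considered at the end of \cite[Section~5]{GHW}, and is set aside because $f'(z_k)$ may decay exponentially. The factor $g(-z)^2$ makes up for this decay.

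In later work on a different question, Bergweiler \cite[Theorem~1.1]{Berg} gave a short construction of coefficients of order at most $\rho(f)$ for a canonical product $f$ of order less than $1$ with simple zeros, assuming that $f''(z_k)/f'(z_k)^2$ is bounded. Our construction requires no estimate for this quotient.

The choice of the Lindel\"of function comes from \cite{GHW}, although we need it only for orders below $1$. The idea of placing zeros in widely spaced blocks of rapidly increasing size comes from \cite{AC,GHW}. Estimating the derivative of the even product $\prod(1-z^2/a_n^2)$ at its zeros, with the sine as the model, is a familiar device in the theory of Dirichlet series (cf.~\cite{Bernstein}), and convergence factors in Lagrange series are also classical. We claim no novelty for these devices themselves.


\section{Preparations for the proofs of Theorems~\ref{main1} and~\ref{main2}}\label{prep}

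We use three textbook facts about a transcendental entire function $h$, see \cite[Chapters~1--3]{Hayman}. First,
\begin{equation}\label{TM}
T(r,h)\leq\log^+M(r,h)\leq3T(2r,h),
\end{equation}
so that $\rho(h)$ and $\rho_{\log}(h)$ may be computed from $\log M(r,h)$. Second, $\log r=o(T(r,h))$. Third, if $h$ has finite order, then $m(r,h^{(k)}/h)=O(\log r)$ for each $k\in\N$, by the lemma on the logarithmic derivative.

Throughout this section, $\{a_n\}$ is a real sequence such that
\begin{equation}\label{hyp}
1\leq a_1\leq\frac{a_2}{2}\leq\frac{a_3}{3}\leq\cdots
\quad\text{and}\quad
S=\sum_{n=1}^\infty\frac1{a_n}<\infty.
\end{equation}
In particular, the $a_n$ are distinct. We set
\begin{equation}\label{g}
g(z)=\prod_{n=1}^\infty\left(1+\frac z{a_n}\right),\qquad
g_k(z)=\prod_{n\neq k}\left(1+\frac z{a_n}\right),
\end{equation}
and note that $M(r,g_k)\leq M(r,g)=g(r)\leq e^{Sr}$.

\begin{lemma}\label{sine}
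The numbers $d_k=g(a_k)g_k(-a_k)$ satisfy $|d_k|\geq1$ for all $k\in\N$.
\end{lemma}

\begin{proof}
By \eqref{hyp}, we have $a_k/a_n\geq k/n>1$ for $n<k$, and $a_k/a_n\leq k/n<1$ for $n>k$. Hence Euler's product for the sine gives
$$
|d_k|=2\prod_{n\neq k}\left|1-\frac{a_k^2}{a_n^2}\right|
\geq2\prod_{n\neq k}\left|1-\frac{k^2}{n^2}\right|
=2\lim_{x\to k}\left|\frac{\sin\pi x}{\pi x(1-x^2/k^2)}\right|=1,
$$
as asserted.
\end{proof}

\begin{lemma}\label{coeff}
Let $p\in\N$ and $f(z)=g(z^p)$. Then $f$ solves an equation \eqref{lde} with entire coefficients, where $A$ is transcendental, $B\not\equiv0$, and
\begin{equation}\label{orders}
\rho(f)\geq\rho(A)\geq\rho(B),\qquad
\rho_{\log}(f)\geq\rho_{\log}(A)\geq\rho_{\log}(B).
\end{equation}
\end{lemma}

\begin{proof}
Define
\begin{equation}\label{V}
V(z)=\frac{z^{p+1}}{p}\,g(-z^p)^2\sum_{k=1}^\infty\frac{g_k(z^p)}{a_kd_k^2}.
\end{equation}
For $|z|\leq r$, the $k$th term of the series has modulus at most $g(r^p)/a_k$ by Lemma~\ref{sine}. Since $g(r^p)=M(r,f)$, it follows that $V$ is entire and
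\begin{equation}\label{MV}
M(r,V)\leq Sr^{p+1}M(r,f)^3.
\end{equation}

Let $\zeta$ be a zero of $f$, say $\zeta^p=-a_k$. Then $f'(\zeta)=p\zeta^{p-1}g_k(-a_k)/a_k\neq0$, and all terms of the series in \eqref{V} except the $k$th vanish at $\zeta$. Thus
$$
V(\zeta)f'(\zeta)=\frac{\zeta^{2p}g(a_k)^2g_k(-a_k)^2}{a_k^2d_k^2}=1.
$$
Therefore the functions
$$
A=-Vf''\quad\text{and}\quad B=\frac{Vf'-1}{f}\,f''
$$
are entire, and they clearly satisfy \eqref{lde}. As $f''\not\equiv0$ and $V(0)=0$, we have $B\not\equiv0$. As $V\not\equiv0$, and $V$ vanishes at the infinitely many points $a_k^{1/p}$, the function $A$ is transcendental.

Cauchy's estimate $M(r,f'')\leq2M(r+1,f)$ and \eqref{MV} yield
$$
T(r,A)\leq4\log M(r+1,f)+O(\log r).
$$
Since $f$ has finite order and $B=-f''/f-Af'/f$, we also have
$$
T(r,B)=m(r,B)\leq T(r,A)+O(\log r)=(1+o(1))T(r,A).
$$
These two estimates imply \eqref{orders}.
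\end{proof}


\section{Proof of Theorem~\ref{main1}}\label{proof1}

For $1/2<\sigma<1$, the sequence $a_n=n^{1/\sigma}$ satisfies \eqref{hyp}, and the product $g$ in \eqref{g} is the Lindel\"of function. The next lemma is classical, see \cite[Chapter~4]{Hayman}. We include the standard computation for completeness.

\begin{lemma}\label{Lindelof}
If $1/2<\sigma<1$ and $a_n=n^{1/\sigma}$, then $\rho(g)=\sigma$ and $\delta_N(0,g)>0$.
\end{lemma}

\begin{proof}
Fix $\theta\in(-\pi,\pi)$ and let $z=re^{i\theta}$. Exactly $\lfloor t^\sigma\rfloor$ of the $a_n$ lie in $(0,t]$, so
$$
\log g(z)=\sum_{n=1}^\infty\int_{a_n}^\infty\frac{z\,dt}{t(t+z)}
=z\int_0^\infty\frac{\lfloor t^\sigma\rfloor\,dt}{t(t+z)}.
$$
Substituting $t=rx$, and using dominated convergence and Euler's beta integral, we obtain
$$
\lim_{r\to\infty}\frac{\log g(re^{i\theta})}{r^\sigma}
=e^{i\theta}\int_0^\infty\frac{x^{\sigma-1}\,dx}{x+e^{i\theta}}
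=\frac{\pi e^{i\sigma\theta}}{\sin\pi\sigma}.
$$
The case $\theta=0$ gives $\rho(g)=\sigma$. On taking real parts, we also see that $\log|g(re^{i\theta})|/\log g(r)\to\cos\sigma\theta$. This limit is negative for $\pi/(2\sigma)<|\theta|<\pi$. Since $T(r,g)\leq\log g(r)$, Fatou's lemma shows that
$$
\delta_N(0,g)\geq\liminf_{r\to\infty}\frac{m(r,1/g)}{\log g(r)}
\geq\frac1\pi\int_{\pi/(2\sigma)}^{\pi}|\cos\sigma\theta|\,d\theta>0,
$$
which proves the lemma.
\end{proof}

\noindent
\emph{Proof of Theorem~\ref{main1}.}
If $\rho=1$, take $f(z)=e^z$, which has no zeros and solves $f''+f'-2f=0$. Otherwise put $p=\lfloor\rho\rfloor+1$. Then $\rho<p<2\rho$, because $p=1$ when $\rho<1$, and $p\leq\rho+1<2\rho$ when $\rho>1$. Let $g$ be the function in Lemma~\ref{Lindelof} with $\sigma=\rho/p$, and set $f(z)=g(z^p)$. Since
$$
T(r,f)=T(r^p,g)\quad\text{and}\quad m(r,1/f)=m(r^p,1/g),
$$
we have $\rho(f)=p\sigma=\rho$ and $\delta_N(0,f)=\delta_N(0,g)>0$. Lemma~\ref{coeff} provides the coefficients $A$ and $B$. \hfill$\Box$


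\section{Proof of Theorem~\ref{main2}}\label{proof2}

Here we let $a_n/n$ be constant on long blocks of indices. Each multiple zero in the construction of Anderson and Clunie is thereby replaced with an arithmetic progression.

\begin{lemma}\label{blocks}
For each $\rho\in[2,\infty)$ there is a sequence $\{a_n\}$ satisfying \eqref{hyp} such that the product $g$ in \eqref{g} has $\rho_{\log}(g)=\rho$ and $\delta_V(0,g)=1$.
\end{lemma}

\begin{proof}
Put $n_0=0$ and $t_1=3$, and for $j\geq1$ define
$$
n_j=\left\lfloor t_j^{\rho-1}\log t_j\right\rfloor,\qquad t_{j+1}=\exp\left(n_j^2\right).
$$
Both sequences increase strictly to infinity. Set
$$
a_n=ne^{t_j},\qquad n_{j-1}<n\leq n_j.
$$
Then $a_n/n$ is nondecreasing and $a_1\geq1$. Fix $\mu>\rho-1$. Since $n_j\leq t_j^\mu$ for large~$j$, we have $a_n\geq\exp(n^{1/\mu})$ for large $n$. Thus $\sum a_n^{-1/2}<\infty$, and \eqref{hyp} holds.

\medskip
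\noindent
\textbf{Logarithmic order:}
For large $r$, at most $(2\log r)^\mu$ of the $a_n$ satisfy $a_n\leq r^2$, and the others satisfy $r/a_n\leq a_n^{-1/2}$. Hence
$$
\log g(r)\leq(2\log r)^\mu\log(1+r)+O(1),
$$
and letting $\mu\to\rho-1$ gives $\rho_{\log}(g)\leq\rho$. On the other hand, if $j$ is large, then $a_n\leq e^{2t_j}$ for all $n\leq n_j$, and so $\log g(e^{3t_j})\geq n_jt_j\geq t_j^\rho$. Thus $\rho_{\log}(g)=\rho$.

\medskip
\noindent
\textbf{Deficiency:}
For large $j$, put
$$
s_j=n_{j-1}t_j=t_j\sqrt{\log t_j},\qquad r_j=s_je^{t_j}.
$$
Then $\log r_j\leq2t_j$, and $n_j/s_j\to\infty$ because $\rho\geq2$. Using $a_n\geq1$ for $n\leq n_{j-1}$, and $a_n\geq ne^{t_j}$ for $n>n_{j-1}$, we find that
$$
N(r_j,1/g)\leq n_{j-1}\log r_j+\sum_{n=1}^\infty\log^+\frac{s_j}{n}
\leq2s_j+\int_0^{s_j}\log\frac{s_j}{x}\,dx=3s_j.
$$
Next we use \eqref{TM}, the bound $a_n\leq ne^{t_j}$ for $n\leq n_j$, and the inequality $\log(1+x)\geq x/2$ on $[0,1]$. They give
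$$
3T(r_j,g)\geq\log g(r_j/2)
\geq\sum_{s_j\leq n\leq n_j}\log\left(1+\frac{s_j}{2n}\right)
\geq\frac{s_j}{4}\log\frac{n_j}{s_j+1}.
$$
Therefore $N(r_j,1/g)/T(r_j,g)\to0$, and so $\delta_V(0,g)=1$.
\end{proof}

\noindent
\emph{Proof of Theorem~\ref{main2}.}
Let $f=g$ be the function in Lemma~\ref{blocks}, and apply Lemma~\ref{coeff} with $p=1$. \hfill$\Box$


\end{document}
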